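\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Rees}{\mathcal R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathrm H}
\newcommand{\HL}{\mathrm H_{\mathfrak m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\BiProj}{BiProj}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
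\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform bounds for blowup algebras]{Uniform bounds for the equations of blowup algebras and the regularity of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rees algebra, relation type, regularity of powers, Jouanolou duality, resultant, rational map.}
\subjclass[2020]{13A30, 13D02, 13D45, 14E05}

\begin{abstract}
Let $I$ be an ideal generated by forms of one degree in $d$ variables, whose presentation matrix has entries of degree at most $h$. We treat zero-dimensional ideals, and perfect ideals of height two and Gorenstein ideals of height three that satisfy $G_d$. We show that $\reg I^t$ is linear in $t$ from an explicit power on, which depends neither on the number nor on the degree of the generators. The same constant bounds the equations of the Rees algebra, outside an initial range where no such bound exists. When the generators embed the blowup, Jouanolou duality shows that the relation type is at most $d^2h^{d-1}$. This is optimal up to a factor of $d$.
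\end{abstract}

\maketitle

\section{Introduction}

\noindent
1.1. \textbf{Powers of ideals and equations of Rees algebras.}
\smallskip

Let $R=\kk[x_1,\ldots,x_d]$ be a polynomial ring over a field, with irrelevant ideal $\mm$. Let $I$ be an ideal of height at least two, minimally generated by forms $f_1,\ldots,f_n$ of degree $D$. Set $T=\kk[y_1,\ldots,y_n]$ and $B=R\otimes_\kk T$, and write the Rees algebra as $\Rees=B/\JJ$. It is the bihomogeneous coordinate ring of the graph $\Gamma\subset\PP^{d-1}\times\PP^{n-1}$ of the rational map given by the $f_i$. We denote by $q:\Gamma\to\PP^{n-1}$ the projection and by $Y$ its image. The largest $y$-degree of a minimal generator of $\JJ$ is the \emph{relation type} of $I$.

The usual way to approach $\JJ$ is through a minimal presentation matrix $\varphi$ of $I$. Suppose that the entries of $\varphi$ have degree at most $h$. Three well-known results suggest that $d$ and $h$ control the blowup, however large $n$ and $D$ may be. Recall that $I$ satisfies $G_d$ if $\mu(I_\pp)\le\HT\pp$ for all primes $\pp\supset I$ of height less than $d$.
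\begin{itemize}
\item If $d=2$ and the map is birational onto $Y$, then $Y$ is $2h$-regular. This is due to L'vovsky \cite{Lv}, building on Gruson, Lazarsfeld and Peskine \cite{GLP}; see also \cite[Theorem 4.7]{BC}.
\item If $h=1$ and $I$ satisfies $G_d$, then the relation type is at most $d$ when $I$ is perfect of height two (Morey and Ulrich \cite{MU}) or Gorenstein of height three (Kustin, Polini and Ulrich \cite{KPU1}).
\item If $h=1$ and $I$ is $\mm$-primary, then $I^t=\mm^{tD}$ for $t\ge d-1$ in characteristic zero. This was conjectured by Eisenbud, Huneke and Ulrich \cite{EHU} and recently proved by Yang \cite{Ya}.
\end{itemize}

Much less is known when $d\ge3$ and $h\ge2$. The results of \cite{KPU2} bound the $x$-degrees of the equations. Cid-Ruiz, Polini and Ulrich \cite{CPU} generalize Jouanolou duality to describe $\JJ$ when $n=d+1$, and they find the equations for a family of Gorenstein ideals with $h=2$. Cioffi and Conca \cite{CC} bound the regularity of $Y$ in general, by a doubly exponential function that involves $n$ and $D$.

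A closely related problem concerns the powers of $I$. By \cite{CHT,Ko} there is an integer $\varepsilon\ge0$ with
$$
\reg I^t=tD+\varepsilon\qquad\text{for }t\gg0 .
$$
The constant $\varepsilon$ has a geometric meaning in terms of $q$ (see \cite{EH,Ch1}); for $\mm$-primary ideals, $\varepsilon+1$ is the largest regularity of a fiber. Eisenbud and Ulrich \cite{EU} ask for a reasonable bound on the power where this formula starts to hold. The answers in \cite{EU,Ch2,BHT} are expressed through the cohomology of $\Rees$ or of $\Gamma$, which is itself unknown.

We answer this question in terms of $d$ and $h$ for ideals that satisfy $G_d$ and are of one of the following types:
\begin{enumerate}
\item[(a)] $\dim R/I\le1$ and $q$ is finite (this includes every $\mm$-primary ideal);
\item[(b)] $I$ is perfect of height two;
\item[(c)] $I$ is Gorenstein of height three.
\end{enumerate}
There is no restriction on $n$, on $D$, or on the characteristic. Put
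\begin{equation}\label{eq:C}
\gamma=\binom{(d-1)h}{d}\binom{h+d}{d}^{d-1}+d^2,\qquad C(d,h)=(2d-1)\gamma .
\end{equation}

\begin{headthm}\label{thm:A}
Let $I$ satisfy $G_d$ and be of type {\rm(a)}, {\rm(b)} or {\rm(c)}. Then
$$
\reg I^t=tD+\varepsilon\qquad\text{for all }t\ge C(d,h).
$$
Moreover, every minimal generator of $\JJ$ of $x$-degree at least $\varepsilon$ has $y$-degree at most $C(d,h)+1$.
\end{headthm}

In particular, if the large powers of $I$ have linear resolutions, then the relation type is at most $C(d,h)+1$. To my knowledge, no bounds independent of $n$ and $D$ were known for any of the three classes when $d\ge3$ and $h\ge2$.

The ideals with given $d$ and $h$ do not form a bounded family, and the matrices that compute the relevant local cohomology grow with $n$. The main point of the proof is that this cohomology nevertheless has annihilators of bounded degree. After a change of basis, all but a bounded number of the equations of $\Sym(I)$ vanish identically over a given point of $\PP^{n-1}$. We show that determinants built from the few remaining equations suffice.

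\medskip
\noindent
1.2. \textbf{Embedded blowups and Jouanolou duality.}
\smallskip

When $q$ is a closed embedding we obtain a much better bound. This hypothesis holds for general $\mm$-primary ideals and general perfect ideals of height two as soon as $n\ge2d$. Although $\Sym(I)$ may have arbitrarily many equations, we can apply Jouanolou duality to $d$ of them at a time. Letting these $d$ equations vary gives the following higher-dimensional analogue of the theorem of Gruson, Lazarsfeld, Peskine and L'vovsky.

\begin{headthm}\label{thm:B}
Let $I$ satisfy $G_d$ and be of type {\rm(a)}, {\rm(b)} or {\rm(c)}, and assume that $q$ is a closed embedding. Then $Y$ is $d^2h^{d-1}$-regular, and the relation type of $I$ is at most $d^2h^{d-1}$.

For all $d\ge2$, $h\ge1$ and $n\ge 2d$ there are such ideals, over any algebraically closed field, with relation type at least $d\,h^{d-1}$.
\end{headthm}

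The restriction on the $x$-degree in Theorem~\ref{thm:A} is necessary. The relation type is unbounded among ideals of type (a) with $d=h=3$, and also among $\mm$-primary ideals with $d=5$, $h=2$ and $\varepsilon=1$.

These results have limits. They bound the degrees of the equations and do not give formulas for them. They do not cover all ideals with sliding depth. The constant $C(d,h)$ is probably far from optimal, and in the three special cases listed in 1.1 the known bounds are better than ours.

\medskip
\noindent
\textbf{Outline.}
Section~\ref{sec:ann} constructs the annihilators for arbitrary Koszul complexes. Section~\ref{sec:compare} compares these complexes with Rees algebras. Theorem~\ref{thm:A} is proved in Section~\ref{sec:powers}, and the upper bound of Theorem~\ref{thm:B} in Section~\ref{sec:embedded}. Section~\ref{sec:examples} contains the lower bounds.

\section{Uniform annihilators of local cohomology}\label{sec:ann}

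This section involves no ideal yet. We study a Koszul complex of arbitrary length, and we look for annihilators of its local cohomology whose degree does not depend on that length. Our upper bounds and their hypotheses are unaffected by extending the ground field.

\begin{setup}\label{setup:B}
Let $\kk$ be algebraically closed, $d\ge2$ and $h\ge1$. Let $R,\mm,T,B$ be as in the Introduction and let $\nn=(y_1,\ldots,y_n)\subset T$. Give $x_i$ bidegree $(1,0)$ and $y_i$ bidegree $(0,1)$. For a bigraded $B$-module $M$, write $M_a$ for the graded $T$-module $\bigoplus_bM_{(a,b)}$. A sequence $\ell=\ell_1,\ldots,\ell_r$ in $B$ is \emph{$h$-bounded} if each $\ell_i$ has bidegree $(h_i,1)$ with $1\le h_i\le h$. We denote its Koszul complex by $K(\ell)$, and we put $h_S=\sum_{i\in S}h_i$ for $S\subset\{1,\ldots,r\}$.
\end{setup}

For $a\in\mathbb Z$ consider the complex $L^a(\ell)=\HL^d(K_\bullet(\ell))_a$, where $\HL^d$ is applied term by term. Its terms are the finite free $T$-modules
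$$
L^a_p(\ell)=\bigoplus_{|S|=p}\HL^d(R)_{a-h_S}\otimes_\kk T(-p),
\qquad \dim_\kk\HL^d(R)_{a-h_S}=\dim_\kk R_{h_S-a-d},
$$
and its differentials are matrices of linear forms. Since $\HL^i(B)=0$ for $i\neq d$, it computes the local hypercohomology of $K(\ell)$:
\begin{equation}\label{eq:hyper}
\mathbb H^{j+1}_\mm(K(\ell))_a\;\cong\;\HH_{d-1-j}(L^a(\ell)).
\end{equation}
For $\eta\in\kk^n$, a subscript $\eta$ denotes localization at the corresponding maximal ideal of $T$, and $\kk(\eta)$ is the residue field.

\begin{theorem}\label{thm:ann}
Assume Setup~\ref{setup:B}. Let $\ell$ be $h$-bounded and let $\eta\in\kk^n$. There is a form $g\in T$ with
$$
g(\eta)\ne0\qquad\text{and}\qquad \deg g\le\binom{(d-1)h}{d}\binom{h+d}{d}^{d-1}
$$
that has the following property. If $0\le p\le d-1$, $a\ge p+1-d$, and $\HH_i(L^a(\ell))_\eta=0$ for all $i\le p$, then $g\cdot\HH_p(L^a(\ell))=0$.
\end{theorem}

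\begin{proof}
An invertible $\kk$-linear change among the $\ell_i$ of the same bidegree does not change $K(\ell)$. We may therefore assume that the nonzero forms among the $\ell_i(x,\eta)\in R$ are linearly independent. Let $\ell'$ consist of the $\ell_i$ with $\ell_i(x,\eta)\neq0$, and let $\ell''$ consist of the others. Then $\ell'$ has at most $N-1$ elements, where $N=\binom{h+d}{d}$.

\smallskip
\emph{Construction of $g$.}
Let $\Omega$ be the set of pairs $(i,c)$ such that
$$
0\le i\le d-1,\qquad c\ge-(d-1-i)h,\qquad \HH_i\big(L^c(\ell')\otimes_T\kk(\eta)\big)=0 .
$$
Fix $(i,c)\in\Omega$, write $\partial$ for the differential of $L^c(\ell')$, and let $\rho$ be the rank of $\partial_{i+1}$ at $\eta$. Choose a $\rho\times\rho$ minor $g_{i,c}$ of $\partial_{i+1}$ that does not vanish at $\eta$, with $g_{i,c}=1$ if $\rho=0$.

The ranks of $\partial_i$ and $\partial_{i+1}$ at $\eta$ add up to $\rank L^c_i(\ell')$. The generic ranks are at least as large, and their sum cannot exceed this number. Hence $\rho$ is the generic rank of $\partial_{i+1}$, and over the quotient field of $T$ every $i$-cycle is a combination of the $\rho$ chosen columns. Cramer's rule gives
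\begin{equation}\label{eq:cramer}
g_{i,c}\cdot\HH_i(L^c(\ell'))=0 .
\end{equation}
Put $g_i=\prod_cg_{i,c}$ and $g=g_0\cdots g_{d-1}$. We have $\deg g_{i,c}\le\sum_{S}\dim R_{h_S-c-d}$, where $S$ runs over the $i$-element subsets of $\ell'$, and here $h_S-c-d\le(d-1)h-d$. So each $S$ contributes to $\deg g$ at most
$$
\sum_{\nu\le(d-1)h-d}\dim R_\nu=\binom{(d-1)h}{d}.
$$
As $\ell'$ has at most $N^{d-1}$ subsets with at most $d-1$ elements, the degree bound follows.

\smallskip
\emph{The form $g$ annihilates.}
Let $p$ and $a$ be as in the statement. Filter $K(\ell)=K(\ell')\otimes_BK(\ell'')$ by the homological degree $s$ in the second factor. This gives a finite filtration of $L^a(\ell)$ by subcomplexes. Its $s$-th quotient $G_s$ is the direct sum, over the $s$-element subsets $S$ of $\ell''$, of the complexes $L^{a-h_S}(\ell')(-s)$ moved up by $s$ homological degrees. Because $\ell''$ specializes to zero at $\eta$, the filtration splits there:
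$$
L^a(\ell)\otimes_T\kk(\eta)=\bigoplus_sG_s\otimes_T\kk(\eta).
$$
The complex of free modules $L^a(\ell)_\eta$ is exact in all degrees up to $p$, so it is split exact in those degrees. Hence the left side has no homology in degree $p$. If $|S|=s\le p$, we also have
$$
a-h_S\ge-(d-1-p)-sh\ge-(d-1-(p-s))h .
$$
Thus $(p-s,a-h_S)\in\Omega$, and \eqref{eq:cramer} shows that $g_{p-s}$ annihilates $\HH_p(G_s)$, regardless of how many summands $G_s$ has. For $s>p$ we have $\HH_p(G_s)=0$. Therefore $g_0\cdots g_p$ annihilates $\HH_p(L^a(\ell))$.
\end{proof}

\section{Koszul approximations of Rees algebras}\label{sec:compare}

The equations of the symmetric algebra are usually not a regular sequence, even away from $\mm$. We show that suitable Koszul complexes still capture the local cohomology of the Rees algebra, up to an error that is bounded in terms of $d$.

\begin{setup}\label{setup:I}
In addition to Setup~\ref{setup:B}, let $I\subset R$ be an ideal of height at least two that is minimally generated by $n$ forms of degree $D$, satisfies $G_d$, and is of type (a), (b) or (c). Assume that the entries of its minimal presentation matrix $\varphi$ have degree at most $h$. Let $\LL\subset\JJ$ be the ideal generated by the entries of $(y_1,\ldots,y_n)\cdot\varphi$, so that $\Sym(I)=B/\LL$. The Rees algebra is bigraded by $\Rees_{(a,b)}=[I^b]_{bD+a}$. Write $X=\PP^{d-1}$, $\PP=\PP^{n-1}$ and $\Gamma=\BiProj\Rees\subset X\times\PP$, and put
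$$
\HH^j(a,b)=\HH^j(\Gamma,\OO_\Gamma(a,b)),\qquad Q^j=\HL^{j+1}(\Rees)\quad(j\ge0).
$$
\end{setup}

The scheme $\Gamma$ is integral of dimension $d-1$. Both $\HH^j(a,b)$ and $Q^j$ vanish for $j\ge d$, and
\begin{equation}\label{eq:reg}
\reg I^t-tD=\max\{a+j+1\mid Q^j_{(a,t)}\ne0\}.
\end{equation}

\begin{lemma}\label{lem:basic}
The module $\JJ/\LL$ is $\mm$-torsion, so $\LL$ defines $\Gamma$. For all $a$ and all $b\ge0$ there are natural isomorphisms, compatible with the action of $T$,
$$
Q^0_{(a,b)}\cong\HH^0(a,b)/\Rees_{(a,b)}\qquad\text{and}\qquad Q^j_{(a,b)}\cong\HH^j(a,b)\quad(j\ge1).
$$
\end{lemma}

\begin{proof}
At each point of $X$ the ideal sheaf $\mathcal I$ of $I$ is the unit ideal, a complete intersection, perfect of height two, or Gorenstein of height three. The proper ideals among these are strongly Cohen--Macaulay \cite{Hu}, and they satisfy $G_\infty$. By \cite{HSV} they are of linear type, and the approximation complex resolves their Rees algebra. The terms of that complex have the form $Z_i\otimes_\kk T(-i)$ with $0\le i\le n-1$. For $b\ge0$ the sheaves $\OO_\PP(b-i)$ have no higher cohomology. Hence the direct image of $\OO_\Gamma(0,b)$ on $X$ is $\mathcal I^b(bD)$, and its higher direct images vanish. The assertion now follows from the comparison of sheaf cohomology on $X$ with local cohomology.
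\end{proof}

For a sequence $\ell$ in $\LL$, the augmentation $K(\ell)\to\Rees$ and \eqref{eq:hyper} give maps of graded $T$-modules
$$
\theta^j_a:\HH_{d-1-j}(L^a(\ell))\longrightarrow Q^j_a\qquad(0\le j\le d-1).
$$
For linearly presented $\mm$-primary ideals, Yang \cite{Ya} also starts by comparing $\OO_X(tD)$ with the strands of $K(\ell)$, viewed as symmetric powers of the presentation.

\begin{proposition}\label{prop:compare}
Assume Setup~\ref{setup:I}, and let $z$ be one of the variables $y_i$. There is an $h$-bounded sequence $\ell$ in $\LL$ such that the following statements hold for $0\le j\le d-1$.
\begin{enumerate}
\item[\rm(i)] Every $\theta^j_a$ becomes an isomorphism after inverting $z$.
\item[\rm(ii)] Let $a\ge1-d$. The cokernel of $\theta^j_a$ vanishes in degrees $\ge d(d-2)$ in type {\rm(a)}, is zero in type {\rm(b)}, and is annihilated by $z$ in type {\rm(c)}. In all cases it is annihilated by $z^{d^2}$.
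\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell_1,\ell_2,\ldots$ be the entries of $(y_1,\ldots,y_n)\cdot\varphi$. In types (a) and (b) we take all of them. In type (c) we may assume that $z=y_n$ and, by \cite{BE}, that $\varphi$ is alternating with entries of a single degree $h'\le h$. Then $\sum y_i\ell_i=0$, and we take $\ell=\ell_1,\ldots,\ell_{n-1}$. In each case $\ell$ generates $\LL$ after inverting $z$. Let $K=K(\ell)$ and let $K'$ be the kernel of $K\to\Rees$. Thus $\HH_0(K')=\JJ/(\ell)$ and $\HH_p(K')=\HH_p(K)$ for $p\ge1$.

\smallskip
(i) It suffices to show that $\mathbb H^i_\mm(K')_z=0$ for $i\ge1$. This follows if $\HL^{i+p}(\HH_p(K'))_z=0$ for all $i\ge1$ and $p\ge0$. For $p=0$ it holds by Lemma~\ref{lem:basic}. Let $p\ge1$. In types (b) and (c), the $n-1$ equations $\ell$ define a subscheme of codimension $n-1$ in $X\times\Spec T_z$, so $\HH_p(K)_z$ is $\mm$-torsion. In type (a), that subscheme is finite over $\Spec T_z$ and hence affine. It supports the sheaf associated to $\HH_p(K)_z$, so the local cohomology vanishes in cohomological degrees $\ge2$.

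\smallskip
(ii) Let $\mathcal K_b$ be the complex of sheaves on $X$ associated to the part of $K$ of $y$-degree $b$, and let $\widetilde K$ be the complex of sheaves on $X\times\PP$ associated to $K$.

\emph{Types {\rm(b)} and {\rm(c)}.}
Here $K$ has length $n-1$, so for $b\ge0$ we have
$\mathbb H^j(X\times\PP,\widetilde K(a,b))=\mathbb H^j(X,\mathcal K_b(a))$.
By Lemma~\ref{lem:basic}, the cokernel of $\theta^j_a$ is a quotient of the cokernel of
\begin{equation}\label{eq:sheafmap}
\bigoplus_{b\ge0}\mathbb H^j(X\times\PP,\widetilde K(a,b))\longrightarrow\bigoplus_{b\ge0}\HH^j(a,b).
\end{equation}
In type (b) the complex $\widetilde K$ resolves $\OO_\Gamma$, so \eqref{eq:sheafmap} is an isomorphism.

In type (c), let $e_1,\ldots,e_n$ be the basis corresponding to $\ell_1,\ldots,\ell_n$, and consider the Koszul cycle $v=\sum y_ie_i$. The cokernel $\mathcal V$ of $v:\OO(-h',-2)\to\OO(-h',-1)^n$ is a vector bundle of rank $n-1$ on $X\times\PP$ that maps onto the ideal sheaf of $\Gamma$. Hence its Koszul complex $\bigwedge^\bullet\mathcal V$ resolves $\OO_\Gamma$. Let $\iota$ be contraction with $e_n^*$. The rule
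$$
\omega\longmapsto\iota(v\wedge\omega)
$$
kills the multiples of $v$, and its values do not involve $e_n$. It commutes with the differential, because both $\iota$ and multiplication by $v$ anticommute with it. It therefore defines a chain map $\bigwedge^\bullet\mathcal V\to\widetilde K(0,1)$, which is multiplication by $z$ in degree zero. So $z$ annihilates the cokernel of \eqref{eq:sheafmap}.

\emph{Type {\rm(a)}.}
The cokernel of $\theta^j_a$ embeds in $\mathbb H^{j+2}_\mm(K')_a$. Since $\HH_0(K')$ is $\mm$-torsion, the degree $b$ part of this module has a filtration by subquotients of the spaces $\HH^{j+1+p}(X,\mathcal H_p(\mathcal K_b)(a))$ with $1\le p\le d-2$. It is thus enough to prove that
\begin{equation}\label{eq:excess}
\HH^i(X,\mathcal H_p(\mathcal K_b)(a))=0\qquad\text{for } i\ge2,\quad p\ge1,\quad b\ge pd .
\end{equation}

Let $F_\bullet$ be the minimal free resolution of $I(D)$, and let $\mathcal E$ be the sheaf associated to $\ker(F_1\to F_0)$. Outside the finite set $W=V(I)\subset X$ we have an exact sequence of vector bundles
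$$
0\to\mathcal E\to\widetilde F_1\to T_1\otimes_\kk\OO_X\to\OO_X(D)\to0 .
$$
It gives $\mathcal H_p(\mathcal K_b)\cong(\bigwedge^p\mathcal E)((b-p)D)$ on $X\setminus W$. Coherent sheaves that are isomorphic outside a finite set have the same cohomology in degrees $\ge2$. So in \eqref{eq:excess} we may replace $\mathcal H_p(\mathcal K_b)$ by $(\bigwedge^p\mathcal E)((b-p)D)$.

Since $\dim R/I\le1$, the Macaulay bound $\reg R/I\le d(D-1)$ holds (see \cite{CFN}). Hence every $F_i$ is generated in degrees at most $(d-1)D$. Pass from the resolution $\widetilde F_{\ge2}$ of $\mathcal E$ to the corresponding simplicial sheaf, whose terms are finite sums of the $\widetilde F_i$, and apply $\bigwedge^p$ termwise as in \cite{DP}. We obtain a complex of sums of line bundles $\OO_X(-c)$ with $c\le p(d-1)D$, whose zeroth homology is $\bigwedge^p\mathcal E$. Its other homology is supported on $W$, because outside $W$ the resolution is locally homotopy equivalent to $\mathcal E$.

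Twist this complex by $(b-p)D+a$. As $b\ge pd$ and $a\ge1-d$, all the line bundles now have degree at least $1-d$, so they have no higher cohomology. Since $W$ is finite, the zeroth homology sheaf has no higher cohomology either. This proves \eqref{eq:excess}.
\end{proof}

\section{Regularity of powers and equations of the Rees algebra}\label{sec:powers}

We now turn annihilators into vanishing and prove Theorem~\ref{thm:A}. Working on $\Gamma$, rather than on $\PP$, keeps the estimates independent of $n$. Setup~\ref{setup:I} remains in force. The first lemma is the standard argument of Castelnuovo and Mumford.

\begin{lemma}\label{lem:koszul}
Let $\mathcal F$ and $P$ be line bundles on $\Gamma$, and let $\Sigma\subset\HH^0(\Gamma,P)$ be a base point free subspace. If $\HH^{j+p}(\Gamma,\mathcal F\otimes P^{-p-1})=0$ for $1\le p\le d-1-j$, then
$$
\HH^j(\Gamma,\mathcal F)=\Sigma\cdot\HH^j(\Gamma,\mathcal F\otimes P^{-1}).
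$$
\end{lemma}

\begin{proof}
The Koszul complex with terms $\bigwedge^i\Sigma\otimes\mathcal F\otimes P^{-i}$ is exact. Break it into short exact sequences and use that $\dim\Gamma=d-1$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Fix $a\in\mathbb Z$, $j_0\ge0$ and $c\ge1$. Suppose that a subspace $\Sigma\subset T_c$ with no common zero on $\PP$ annihilates $Q^j_a$ for all $j\ge j_0$. Then
$$
Q^j_{(a,b)}=0\qquad\text{for } j_0\le j\le d-1\text{ and } b\ge(2(d-j)-1)c .
$$
\end{lemma}

\begin{proof}
We use descending induction on $j$. For $1\le p\le d-1-j$ we have
$$
b-(p+1)c\ge(2(d-j-p)-1)c>0,
$$
so $\HH^{j+p}(a,b-(p+1)c)=0$ by induction and Lemma~\ref{lem:basic}. Lemma~\ref{lem:koszul} gives $\HH^j(a,b)=\Sigma\cdot\HH^j(a,b-c)$. Since $b\ge c$, it follows that $Q^j_{(a,b)}=\Sigma\cdot Q^j_{(a,b-c)}=0$.
\end{proof}

The next lemma passes from $\mm$ to $\nn$. For $\mm$-primary ideals this connection appears in \cite{EU}.

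\begin{lemma}\label{lem:strand}
Let $a\ge0$ and $\rho\ge d-1$. Suppose that $Q^j_{(a,b)}=0$ whenever $b\ge\rho-j$. Then the $T$-module $\Rees_a$ has regularity at most $\rho$, and $\JJ_a$ is generated over $T$ in degrees at most $\rho+1$.
\end{lemma}

\begin{proof}
The hypothesis for $b\gg0$ shows that the sheaf on $\PP$ associated to $\Rees_a$ is $q_*\OO_\Gamma(a,0)$, and that $R^jq_*\OO_\Gamma(a,0)=0$ for $j\ge1$. By Lemma~\ref{lem:basic} we get $\HH^{j+1}_\nn(\Rees_a)_b\cong Q^j_{(a,b)}$ for all $j\ge0$ and $b\ge0$. Moreover $\HH^0_\nn(\Rees_a)=0$ because $\Rees$ is a domain, and $\dim\Rees_a\le d$. Hence $\reg\Rees_a\le\rho$. The last assertion follows from the exact sequence $0\to\JJ_a\to R_a\otimes_\kk T\to\Rees_a\to0$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume Setup~\ref{setup:I}, and let $C=C(d,h)$ be as in \eqref{eq:C}.
\begin{enumerate}
\item[\rm(i)] We have $\reg I^t=tD+\varepsilon$ for all $t\ge C$.
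\item[\rm(ii)] For every $a\ge\varepsilon$ we have $\reg\Rees_a\le C$, and $\JJ_a$ is generated over $T$ in degrees at most $C+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a pair $(j,a)$ \emph{admissible} if $0\le j\le d-1$ and $a+j\ge\varepsilon$. By \eqref{eq:reg}, for an admissible pair the module $Q^j_a$ vanishes in large degrees.

Let $0\ne\eta\in\kk^n$ and choose a variable $z$ with $z(\eta)\ne0$. Let $\ell$ be the sequence of Proposition~\ref{prop:compare}, and let $g$ be the form that Theorem~\ref{thm:ann} attaches to $\ell$ and $\eta$. Take an admissible pair $(j,a)$ and put $p=d-1-j$. Then $a\ge-j=p+1-d$. For $j\le j'\le d-1$ the pair $(j',a)$ is admissible as well, so $(Q^{j'}_a)_z=0$. By Proposition~\ref{prop:compare}(i), we get $\HH_i(L^a(\ell))_\eta=0$ for all $i\le p$. Thus $g$ annihilates $\HH_p(L^a(\ell))$, and Proposition~\ref{prop:compare}(ii) shows that $z^{d^2}g$ annihilates $Q^j_a$.

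After multiplying by a power of $z$, we have a form of degree $\gamma$ that is nonzero at $\eta$ and annihilates $Q^j_a$ for all admissible pairs. Since $\eta$ was arbitrary, Lemma~\ref{lem:vanish} yields
\begin{equation}\label{eq:mainvanish}
Q^j_{(a,b)}=0\qquad\text{for $(j,a)$ admissible and } b\ge C-2j\gamma .
\end{equation}
Part (ii) now follows from Lemma~\ref{lem:strand}. By \eqref{eq:reg} we also get $\reg I^t\le tD+\varepsilon$ for $t\ge C$.

For the reverse inequality, use \eqref{eq:reg} to choose $(j,a)$ with $a+j+1=\varepsilon$ and $Q^j_{(a,b)}\neq0$ for infinitely many $b$. Let $b\ge C$ and $1\le p\le d-1-j$. The pair $(j+p,a)$ is admissible, and $b-p-1\ge C-2(j+p)\gamma>0$. So $\HH^{j+p}(a,b-p-1)=0$ by \eqref{eq:mainvanish}. Lemma~\ref{lem:koszul} with $\Sigma=T_1$ gives
$$
Q^j_{(a,b)}=T_1\cdot Q^j_{(a,b-1)}\qquad\text{for }b\ge C.
$$
If $Q^j_{(a,t)}$ were zero for one $t\ge C$, it would be zero for all larger $t$. Hence it is nonzero, and $\reg I^t\ge tD+\varepsilon$ for all $t\ge C$.
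\end{proof}

\begin{remark}\label{rem:eps}
If $a+j\ge(d-1)(h-1)$, then $L^a_{d-1-j}(\ell)=0$ for every $h$-bounded $\ell$. Indeed, for $|S|=p=d-1-j$ we have $h_S-a-d\le(p-d+1)(h-1)-1<0$. Together with Proposition~\ref{prop:compare}(i), this gives $\varepsilon\le(d-1)(h-1)$. So the range of $x$-degrees left out in Theorem~\ref{thm:main}(ii) is itself bounded in terms of $d$ and $h$, and it is empty when $h=1$.
\end{remark}

\section{Embedded blowups via Jouanolou duality}\label{sec:embedded}

When $q$ is an embedding, the determinants of Section~\ref{sec:ann} can be replaced by forms of much smaller degree. The argument is modeled on Mumford's regularity bound for smooth varieties \cite{BM}, which uses the adjoint forms of generic projections to hypersurfaces. Our hypersurfaces are the resultants of $d$ syzygies, and Jouanolou duality supplies their adjoint forms.

\begin{setup}\label{setup:emb}
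In addition to Setup~\ref{setup:I}, assume that $q:\Gamma\to\PP$ is a closed embedding. Put
$$
\delta=d(h-1)\qquad\text{and}\qquad\beta=d\,h^{d-1}-d .
$$
\end{setup}

Let $U$ be the polynomial ring over $\kk$ in the coefficients of $d$ generic forms of degree $h$ in $x_1,\ldots,x_d$. Let $A$ be the quotient of $U[x_1,\ldots,x_d]$ by these forms, graded by the degree in $x$. We use the following results of Jouanolou \cite{Jo1,Jo2}; see also \cite[Section 2]{CPU}.
\begin{itemize}
\item The ideal $\HL^0(A)_0\subset U$ is generated by the resultant, an irreducible form of degree $d\,h^{d-1}$.
\item The $U$-module $\HL^0(A)_\delta$ is free on the Sylvester form, which has degree $d$ in the coefficients.
\item Multiplication induces an isomorphism $\HL^0(A)_0\cong\operatorname{Hom}_U(A_\delta,\HL^0(A)_\delta)$.
\end{itemize}
Consequently $A_\delta$ has rank one, and
\begin{equation}\label{eq:u}
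\operatorname{Hom}_U(A_\delta,U)=U\cdot u\qquad\text{for some $u$ with}\quad u(R_\delta)\subset U_\beta .
\end{equation}

\begin{lemma}\label{lem:one}
If $\lambda_1,\ldots,\lambda_d\in R_h$ define a single reduced point of $X$, then $[R/(\lambda_1,\ldots,\lambda_d)]_\delta$ has dimension one.
\end{lemma}

\begin{proof}
Let $\pp$ be the ideal of the point. After a general linear change of the $\lambda_i$, the ring $G=R/(\lambda_1,\ldots,\lambda_{d-1})$ is a one-dimensional complete intersection with $\omega_G=G(\delta-h)$. Thus $\dim G_\delta=h^{d-1}$ and $\dim G_{\delta-h}=h^{d-1}-1$. Since $G$ has positive depth and $\lambda_dG$ has saturation $\pp G$,
$$
0:_G\lambda_d=0:_G\pp\cong\omega_{R/\pp}(h-\delta)\cong(R/\pp)(h-\delta-1).
$$
This module is zero in degree $\delta-h$, so $\lambda_d:G_{\delta-h}\to G_\delta$ is injective.
\end{proof}

\begin{proposition}\label{prop:adjoint}
Assume Setup~\ref{setup:emb}. The subspace
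$$
\Sigma=\{s\in\HH^0(-\delta,\beta)\mid R_\delta\cdot s\subset\Rees_{(0,\beta)}\}
$$
is base point free on $\Gamma$.
\end{proposition}

\begin{proof}
Fix a closed point of $\Gamma$, and let $\eta\in\kk^n$ represent its image in $\PP$. By Lemma~\ref{lem:basic}, the fiber of $q$ over $\eta$ is defined in $X$ by the forms $\lambda(x,\eta)$ with $\lambda\in\LL_{(h,1)}$. This fiber is one reduced point. For general $\lambda_1,\ldots,\lambda_d\in\LL_{(h,1)}$, the forms $\lambda_i(x,\eta)$ generate the maximal ideal at that point, and they have no other common zero because $\dim X=d-1$.

Specializing the generic forms to the $\lambda_i$ gives a graded map $\psi:U\to T$, and a map $A\to\Rees$ of $R$-algebras. Let $\mathfrak c\subset U$ be the maximal ideal corresponding to the coefficients of the $\lambda_i(x,\eta)$. By Lemma~\ref{lem:one} the module $(A_\delta)_{\mathfrak c}$ is cyclic. Having rank one, it is free, and by \eqref{eq:u} the map $u$ is an isomorphism at $\mathfrak c$. Write $u_m=\psi(u(m))\in T_\beta$ for $m\in R_\delta$. It follows that $u_m(\eta)\ne0$ for some $m$.

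For $m,m'\in R_\delta$, the element $u(m)m'-u(m')m$ of $A_\delta$ lies in the kernel of $u$. So it is annihilated by some $w\in U\setminus\mathfrak c$. The polynomial $\psi(w)$ does not vanish at $\eta$, which lies on the cone over $Y$. Hence its image in the domain $\Rees$ is nonzero, and
$$
u_m\,m'=u_{m'}\,m\qquad\text{in }\Rees .
$$
The fractions $u_{x_i^\delta}/x_i^\delta$ therefore glue to a section $s$ of $\OO_\Gamma(-\delta,\beta)$ with $ms=u_m$ for all $m\in R_\delta$. This section belongs to $\Sigma$ and does not vanish at the given point.
\end{proof}

\begin{theorem}\label{thm:embedded}
Assume Setup~\ref{setup:emb}.
\begin{enumerate}
\item[\rm(i)] We have $Q^j_{(a,b)}=0$ for all $j\ge0$, $a\ge0$ and $b\ge d^2h^{d-1}-d$. Moreover $\varepsilon=0$.
\item[\rm(ii)] We have $\reg\Rees_a<d^2h^{d-1}$ for all $a\ge0$. In particular, $Y$ is $d^2h^{d-1}$-regular and the relation type of $I$ is at most $d^2h^{d-1}$.
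\item[\rm(iii)] If $I$ is $\mm$-primary, then $I^t=\mm^{tD}$ for all $t\ge d^2h^{d-1}-d$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:high}
Q^j_{(a,b)}=0\qquad\text{for all } j\ge0,\quad a\ge\delta,\quad b\ge d(d-1).
\end{equation}
For $a\ge\delta$ the source of $\theta^j_a$ is zero by Remark~\ref{rem:eps}. In types (a) and (b) the claim then follows from Proposition~\ref{prop:compare}(ii). In type (c) that proposition shows that every $y_i$ annihilates $Q^j_a$. By Lemma~\ref{lem:vanish} this module vanishes in degrees $\ge2d-1$, and $2d-1\le d(d-1)$ because $d\ge3$.

Now let $a\ge0$ and $b\ge d\beta+d(d-1)=d^2h^{d-1}-d$. For $1\le i\le d$, the bidegree $(a+i\delta,b-i\beta)$ lies in the range of \eqref{eq:high}. So Lemma~\ref{lem:koszul} applies to $P=\OO_\Gamma(-\delta,\beta)$ and the space $\Sigma$ of Proposition~\ref{prop:adjoint}. It gives
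$$
\HH^j(a,b)=\Sigma\cdot\HH^j(a+\delta,b-\beta).
$$
For $j\ge1$ the right side is zero by \eqref{eq:high}. For $j=0$, again by \eqref{eq:high}, it equals
$$
\Sigma\cdot\Rees_{(a+\delta,b-\beta)}=\Sigma\cdot R_\delta\cdot\Rees_{(a,b-\beta)}\subset\Rees_{(a,b)} .
$$
This proves the vanishing in (i).

There is a pair $(j,a)$ with $a+j+1=\varepsilon$ and $Q^j_{(a,b)}\ne0$ for infinitely many $b$. Since $\OO_\Gamma(0,1)$ is ample we must have $j=0$, and then $a<0$ by what we just proved. Hence $\varepsilon=0$.

Part (ii) follows from (i) and Lemma~\ref{lem:strand} with $\rho=d^2h^{d-1}-1$, because $\Rees_0$ is the coordinate ring of $Y$. For (iii), note that $Q^0_{(0,t)}=[R/I^t]_{tD}$ when $I$ is $\mm$-primary.
\end{proof}

\section{Lower bounds}\label{sec:examples}

This section has two parts. The first shows that Theorem~\ref{thm:embedded} has the right order of growth. The second shows that the equations of small $x$-degree admit no uniform bound in general.

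\subsection{The order of growth}

The lower bound comes from a line that meets $Y$ in as many points as the degree of the resultant.

\begin{proposition}\label{prop:sharp}
Let $d\ge2$, $h\ge1$, $n\ge2d$ and $e=d\,h^{d-1}$. Let $\varphi$ be an $n\times(n-1)$ matrix of forms of degree $h$, general among those whose first two rows vanish outside the first $d$ columns. Then $I=I_{n-1}(\varphi)$ is perfect of height two and satisfies Setup~\ref{setup:emb}, and its relation type is at least $e$. If $h\ge2$, then $\reg I^t>tD+\varepsilon$ for some $t\ge e-d-1$.
\end{proposition}

\begin{proof}
Consider scalar matrices with the prescribed zero pattern, and let $i\ge1$. Those of rank at most $n-1-i$ whose first two rows have rank $\rho\in\{0,1,2\}$ form a set of codimension at least
$$
(2-\rho)(d-\rho)+i(i+\rho-1)\ge i+1 .
$$
Evaluation at a point of $X$ maps the space of all allowed $\varphi$ onto this space of scalar matrices. Hence $\HT I_{n-i}(\varphi)\ge\min\{d,i+1\}$ for general $\varphi$. So $I$ satisfies $G_d$, and by the Hilbert--Burch theorem it is perfect of height two with presentation matrix $\varphi$.

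Subschemes of $X$ of length two form a family of dimension $2(d-1)$, and each imposes two conditions on $R_h$. Thus the $r$-tuples of forms that vanish on such a subscheme have codimension at least $2(r-d+1)$ in $R_h^r$. The fiber of $q$ over $\eta$ is defined by the entries of $\eta\cdot\varphi$. Let $\Lambda\subset\PP$ be the line $y_3=\cdots=y_n=0$.

For $\eta\notin\Lambda$ the linear map $\varphi\mapsto\eta\cdot\varphi$ is onto $R_h^{n-1}$. As $2(n-d)>n-1$, for general $\varphi$ no fiber over $\PP\setminus\Lambda$ contains a subscheme of length two. Over $\Lambda$, the fibers are defined by the $d$-tuples on a general line of $\PP(R_h^d)$. Such a line avoids a given set of codimension two, and it meets the resultant hypersurface in $e$ distinct points. So all fibers of $q$ have length at most one, which makes $q$ a closed embedding, and $Y\cap\Lambda$ consists of $e$ points.

Every form of degree less than $e$ that vanishes on $Y$ must vanish on $\Lambda$, and $\Lambda\not\subset Y$. Hence the ideal $\JJ_0$ of $Y$ has a minimal generator of degree at least $e$. It is also a minimal generator of $\JJ$.

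Finally, we have $\varepsilon=0$ and $\reg\Rees_0\ge e-1$. If $h\ge2$ and $\reg I^t=tD$ for all $t\ge e-d-1$, then \eqref{eq:reg} and Lemma~\ref{lem:strand} would give $\reg\Rees_0\le e-2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}. It also shows that the best possible constant in Theorem~\ref{thm:main}(i) is at least $d\,h^{d-1}-d$.

\subsection{Equations of small $x$-degree}

Without the condition $a\ge\varepsilon$, uniformity fails already in three variables.

\begin{example}\label{ex:three}
Let $d=3$, $m\ge1$ and $u_i=x_i^2$. Consider the ideal
$$
I=(u_1,u_2)(u_1,u_2,u_3)^m+x_1x_2\,(u_1^m,u_2^m),
$$
generated in degree $D=2m+2$. The ring $R$ is free over $\kk[u_1,u_2,u_3]$ on generators of degree at most $3$, so $I$ agrees with $(u_1,u_2)$ in degrees $\ge D+2$. Hence $I$ satisfies $G_3$ and $\reg I\le D+2$, and we can take $h=3$. Since $\mathcal I(2)$ is globally generated and $D>2$, the bundle $\OO_\Gamma(0,1)$ is ample. So $I$ is of type (a).

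Write $x_1x_2u_1^mu_2^mu_3^{m^2}$ as a product of $m+1$ monomial generators of $I$. By parity one factor is $x_1x_2u_1^m$ or $x_1x_2u_2^m$. Each of the other $m$ factors must then be divisible by $u_3^m$. This leaves exactly two factorizations,
$$
(x_1x_2u_1^m)\,(u_2u_3^m)^m=(x_1x_2u_2^m)\,(u_1u_3^m)^m ,
$$
and they have no factor in common. The corresponding binomial is therefore a minimal generator of $\JJ$, and the relation type is at least $m+1$.
\end{example}

The next family is $\mm$-primary and has the smallest values of $h$ and $\varepsilon$ for which Theorem~\ref{thm:main} permits unbounded relation type. It is built from Caviglia's ideals with a first syzygy of quadratic degree \cite{Ca}.

\begin{example}\label{ex:five}
Let $d=5$, $R'=\kk[x_1,\ldots,x_4]$, $m\ge2$ and $D=m+1$. Put $v_1=x_1x_3^{m-1}$, $v_2=x_2x_4^{m-1}$ and $\mathfrak b=(x_1^m,x_2^m,v_1-v_2)\subset R'$. Let $I\subset R$ be generated by
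$$
R'_D\;\oplus\;x_5\,\mathfrak b_m\;\oplus\;x_5^2\,R_{D-2}.
$$
Then $\mm I=\mm^{D+1}$. So $\reg I^t\le tD+1$ for all $t\ge1$, and we can take $h=2$. The part of $[I^t]_{tD}$ of degree one in $x_5$ is $x_5\mathfrak b_{tD-1}\neq x_5R'_{tD-1}$. Hence $\varepsilon=1$. We claim that the relation type $r$ of $I$ is at least $m$.

Let $Z\subset R'(-m)^3$ be the syzygy module of $\mathfrak b$. Give $T$ and $\Rees_0$ a second grading by the degree in $x_5$, and denote its components by superscripts. Then
$$
\JJ_0^{(1)}\big/\JJ_0^{(0)}T^{(1)}\;\cong\;\bigoplus_tZ_{tD-1}
$$
as modules over $\Rees_0^{(0)}=\bigoplus_tR'_{tD}$. So the right side is generated by its components with $t\le r$.

Let $(c_1,c_2,c_3)\in Z$, and decompose $c_3$ by its degree in $x_1,x_2$. Since $c_3(v_1-v_2)\in(x_1^m,x_2^m)$, the components of degree less than $m-1$ vanish. Comparing coefficients shows that the component of degree $m-1$ equals
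$$
c\cdot\sum_{i=0}^{m-1}v_1^iv_2^{m-1-i}\qquad\text{with } c\in\kk[x_3,x_4],
$$
and every such $c$ occurs. We obtain a graded $R'$-linear surjection $Z\to(R'/(x_1,x_2))(-m^2)$. Its target vanishes in degrees below $m^2$ and in no other degree. Therefore $rD-1\ge m^2$, that is, $r\ge m$.
\end{example}

\end{document}
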